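# The Almost 2-SAT kernel and the cut-covering lemma from one matrix inverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Kratsch and Wahlström that Almost 2-SAT has a randomized polynomial compression and kernel, and of their two cut-covering theorems. All their size and error guarantees are met. The proof uses no matroid theory, closest cuts, vertex copies in the cut argument, or semidefinite programming. It rests on the classical fact that minimum cut sizes are ranks of submatrices of $(I-W)^{-1}$, where $W$ is a randomly weighted adjacency matrix.

## 1. Introduction

For a 2-CNF formula $\Phi$, let $\operatorname{opt}(\Phi)$ be the least number of clauses falsified by an assignment. Almost 2-SAT asks whether $\operatorname{opt}(\Phi)\le k$. A *kernel* maps an instance in polynomial time to an equivalent instance of size bounded in terms of $k$. A *compression* may output an instance of a different problem. Throughout, $n$ is the input length.

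An *$(A,B)$-cut* in a digraph is a vertex set meeting every path from $A$ to $B$. Paths may have length zero, and cuts may meet $A\cup B$. We write $\lambda(A,B)$ for the minimum size of such a cut.

**Theorem 1.** Almost 2-SAT has

- (a) a randomized compression to $O(k^4\log^4k)$ bits, with false positives only and error probability at most $2^{-k}$;
- (b) a randomized polynomial kernel with $O(k^4\log^4k)$ variables and failure probability $O(2^{-n})$.

This contains the main theorem of Kratsch and Wahlström [1, Theorem 1], whose bounds are $\tilde O(k^6)$ bits and $O(k^6)$ variables. On the way we prove their cut-covering lemma [1, Theorem 3].

**Theorem 2.** Let $G=(V,E)$ be a digraph, let $S,T\subseteq V$, and let $r=\lambda(S,T)$. In randomized polynomial time, with failure probability $O(2^{-n})$, one can find a set $Z\supseteq S\cup T$ with
$$|Z|\le |S\cup T|+r|S||T|$$
that contains a minimum $(A,B)$-cut for all $A\subseteq S$ and $B\subseteq T$. One also obtains a digraph on $Z$ with the same values $\lambda(A,B)$ for these pairs.

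For $r\ge1$ the bound is $O(r|S||T|)$. For $r=0$ the empty set already covers all minimum cuts. Section 6 proves the multiway version [1, Theorem 4] by the same argument. We do not revisit the further applications collected in [1, Theorem 2].

### Previous proofs

The proof in [1] applies the representative sets lemma of Lovász and Marx [3] to gammoids. The textbook treatment [4] follows it. Wahlström [5] recast representative sets in terms of low-degree polynomials. He, Li and Wahlström [6] obtained quadratic cut-covering sets in acyclic digraphs. Koana and Kumabe [7] recently derandomized cut covering and the resulting kernels, using additional machinery.

The most economical account of the randomized argument that I know is [7, Section 3], which replaces exterior algebra by tensor products. It still needs transversal matroids, their duality with gammoids, and a direct sum of three matroids. It also relies on the structural results of [1] about closest cuts.

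The journal version [2] gives an $O(\sqrt{\log\mathrm{OPT}})$-approximation for Almost 2-SAT, and notes an $O(\log \mathrm{OPT})$-approximation implicit in work of Even et al. Either one lowers the exponent in the original proof to 4, up to logarithms. So the exponent in Theorem 1 is not claimed as new.

### What is new

The contribution is the proof. It keeps the outer plan of [1]: pass to a pair-cut problem, discard redundant pairs, and bypass irrelevant vertices. The theory supporting these steps is replaced as follows.

| Earlier proofs | This proof |
|---|---|
| Existence and uniqueness of closest cuts, their characterization by linkages to sink-only copies, and their relation to essential vertices | One rank comparison, for an arbitrary minimum cut in the unmodified graph (Lemma 2) |
| A representative family in a sum of three matroids, with an independent set isolating each essential vertex | Take a basis $r$ times (Lemma 3) |
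| Representative pairs with respect to closest sets | The pair-cut optimum is a minimum dimension, and each pair imposes a linear condition (Lemma 6) |
| Gammoid representation by matroid duality | One matrix inverse (Lemma 1) |
| Imported approximation and fixed-parameter algorithms, and a detour through variable deletion | Short direct arguments (Sections 4 and 5) |

We use only the following standard facts.

- **Menger's theorem.** There are $\lambda(A,B)$ vertex-disjoint paths from $A$ to $B$.
- **The Schwartz–Zippel lemma.** A nonzero polynomial of degree at most $d$ over $\mathbb F_q$ vanishes at a uniformly random point with probability at most $d/q$.
- **The 2-SAT criterion** [8]. A 2-CNF formula is unsatisfiable exactly when some literal and its negation reach each other in the implication digraph. Otherwise a satisfying assignment can be found in polynomial time.
- Gaussian elimination, shortest paths, maximum flow and linear programming take polynomial time. The field $\mathbb F_{2^b}$ can be constructed in time polynomial in $b$ [9].

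## 2. Cuts are ranks

Let $G$ be a digraph on $m$ vertices, with loops and parallel arcs discarded. Let $W$ be the $m\times m$ matrix with an independent uniform element of $\mathbb F_q$ at each arc and zeros elsewhere. Put
$$M=(I-W)^{-1}$$
when this inverse exists. We write $M[A,B]$ for the submatrix with rows $A$ and columns $B$. The following lemma is classical in various forms [10].

**Lemma 1.** Fix vertex sets $A,B$. Whenever $M$ exists, $\operatorname{rank}M[A,B]\le\lambda(A,B)$. With probability at least $1-m^2/q$, the matrix $M$ exists and equality holds.

*Proof.* Let $C$ be a minimum $(A,B)$-cut, and let $L$ be the set of vertices reachable from $A$ in $G-C$. Then $A\subseteq L\cup C$ and $L\cap B=\emptyset$. If a row vector $y$ is supported on $L$, then $x=y(I-W)$ is supported on $L\cup C$. Requiring $x$ to be supported on $A$ imposes $|L|+|C|-|A|$ linear conditions on $y$. The resulting vectors $x$ therefore form a space of dimension at least $|A|-|C|$. For each of them, $xM=y$ vanishes on $B$. Hence $\operatorname{rank}M[A,B]\le|C|$.

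Now take $|C|$ disjoint paths from $A$ to $B$, with first vertices $A'$ and last vertices $B'$, in matching order. The polynomial
$$\det(I-W)\cdot\det\big(\operatorname{adj}(I-W)[A',B']\big)$$
in the arc weights has degree at most $m^2$. To see that it is nonzero, give the arcs of the paths weight 1 and all other arcs weight 0. Then $W$ is nilpotent, $M=I+W+W^2+\cdots$, and $M[A',B']$ is the identity. Schwartz–Zippel finishes the proof. ∎

Call $M$ *faithful* if equality holds for all $A,B$. With $q=2^{4m+2n}$, a union bound over the $4^m$ pairs shows that a sample fails to give a faithful matrix with probability at most $4^{-n}$. Polynomially many samples thus all succeed except with probability $O(2^{-n})$.

Except in the proof of Theorem 1(a), we use this field and assume that all samples succeed. If an inverse does not exist, we stop with a trivial output.

## 3. Cut covering

**Lemma 2.** Let $M$ be faithful, let $A,C\subseteq V$, and let $v\notin A$. Suppose every $(A,C)$-cut of size at most $|C|$ contains $v$. Then there is a row vector $x$, supported on $A$, such that

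1. $xM$ is nonzero at some in-neighbour of $v$;
2. $xM$ is nonzero only at vertices reachable from $A$ in $G-C$.

*Proof.* Let $N$ be the set of in-neighbours of $v$, and let $U$ be the column space of $M[A,C]$. A minimum $(A,C\cup N)$-cut does not contain $v$, because it already meets every path from $A$ to $v$ strictly before $v$. This cut is also an $(A,C)$-cut, so the hypothesis gives
$$\operatorname{rank}M[A,C\cup N]=\lambda(A,C\cup N)>|C|\ge\dim U.$$
Thus $M[A,u]\notin U$ for some $u\in N$. Choose $x$ to annihilate $U$ but not $M[A,u]$. This gives property 1.

If $w$ is not reachable from $A$ in $G-C$, then every $(A,C)$-cut is an $(A,C\cup\{w\})$-cut. By faithfulness $M[A,w]\in U$, so $(xM)_w=0$. ∎

Next, suppose each index $v$ has a finite set $\mathcal R_v$ of vectors in a space of dimension $D$. A linear functional *detects* $v$ if it is nonzero on some member of $\mathcal R_v$. The following step is in the spirit of the sparse certificates of Nagamochi and Ibaraki [11].

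**Lemma 3.** In polynomial time one can mark at most $rD$ indices so that every functional detecting at most $r$ indices detects only marked ones.

*Proof.* Perform $r$ rounds. In each round, take the union of the sets $\mathcal R_v$ of the unmarked indices, and extract from it a basis of its span. For each basis vector, mark one of these indices that supplies it.

Suppose a functional detects an index that is never marked. In every round it is nonzero on the span, hence on a basis vector, so it detects an index marked in that round. It therefore detects at least $r+1$ indices. ∎

**Proof of Theorem 2.** Sample $M$. Give each $v\notin S\cup T$ the following set of $S\times T$ matrices, each a column times a row:
$$\mathcal R_v=\{\,M[S,u]\,M[w,T] : uv\in E,\ vw\in E\,\}.$$
Use Lemma 3 to mark at most $r|S||T|$ vertices.

*Claim.* If $v\notin S\cup T$ lies in every minimum $(A,B)$-cut for some $A\subseteq S$ and $B\subseteq T$, then $v$ is marked.

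Let $C$ be any minimum $(A,B)$-cut, so $|C|\le r$. Every $(A,C)$-cut is an $(A,B)$-cut, so Lemma 2 applies and gives a vector $x$. Apply the lemma also to $B$ and $C$ in the reversed digraph, for which $M^{\mathsf T}$ is faithful. This gives a column vector $y$, supported on $B$, such that $My$ is nonzero at some out-neighbour of $v$, and is nonzero only at vertices that reach $B$ in $G-C$.

View $x$ and $y$ as indexed by $S$ and $T$. The functional $R\mapsto xRy$ sends
$$M[S,u]\,M[w,T]\ \longmapsto\ (xM)_u\,(My)_w,$$
so it detects $v$. If it detects a vertex $v'$, there is a walk $A\leadsto u\to v'\to w\leadsto B$ on which only $v'$ can belong to $C$. Hence $v'\in C$. The functional thus detects at most $r$ vertices, and the claim follows from Lemma 3.

If some $v\notin S\cup T$ is unmarked, *bypass* it: add an arc from each in-neighbour to each out-neighbour, and delete $v$. The $(A,B)$-cuts of the new digraph are exactly the old cuts that avoid $v$. By the claim, these include a minimum cut. So $\lambda(A,B)$ is unchanged, and every new minimum cut is an old minimum cut.

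Repeat with a fresh matrix until all vertices outside $S\cup T$ are marked. Let $Z$ be the vertex set of the final digraph. ∎

## 4. From formulas to pair cuts

We write unit clauses as $(a\vee a)$ and discard tautologies. Empty clauses are removed and charged to $k$. We may assume that $k$ is positive and less than the number of clauses, since otherwise the instance is solvable in polynomial time.

First we find a reasonably good assignment. The method is the standard region growing of [12].

**Lemma 4.** In polynomial time one can either conclude that $\operatorname{opt}(\Phi)>k$, or find an assignment falsifying at most $16k\ln(16k)$ clauses.

*Proof.* The implication digraph has the literals as vertices, and two arcs $\bar a\to b$ and $\bar b\to a$ for each clause $c=(a\vee b)$. Here we keep parallel arcs. Give both arcs a length $z_c\ge0$, and let $d$ denote distance. Then $d(a,b)=d(\bar b,\bar a)$. We seek lengths with
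$$\sum_c z_c\le k,\qquad d(a,\bar a)+d(\bar a,a)\ge1\quad\text{for all literals }a. \tag{1}$$
This is a linear program: replace $d$ by variables $\delta$ subject to $\delta(a,a)=0$ and $\delta(a,b')\le\delta(a,b)+z_c$ for each arc $b\to b'$ of each clause $c$. If $\operatorname{opt}(\Phi)\le k$, the indicator vector of an optimal set of falsified clauses satisfies (1). So we may reject if the program is infeasible.

Fix a solution $z$. Condition (1) persists when clauses are removed. While the current formula is unsatisfiable, do the following, measuring distances in the current formula.

By (1) and the 2-SAT criterion, some literal $a$ has $1/2\le d(a,\bar a)<\infty$. For $0\le t<1/4$, let $B_t=\{b:d(a,b)\le t\}$. This ball contains no complementary literals, because
$$d(a,b)+d(a,\bar b)=d(a,b)+d(b,\bar a)\ge 1/2 .$$
Let $\Phi_t$ consist of the clauses that involve a variable of $B_t$, and let $e(t)$ count the arcs leaving $B_t$. Setting the literals of $B_t$ true satisfies all but at most $e(t)$ clauses of $\Phi_t$. Indeed, each exception has the form $(\bar b\vee b')$ with $b\in B_t$ and $b'\notin B_t$.

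Put $f(t)=\int_0^t e(\tau)\,d\tau$. A path from $a$ to $\bar a$ leaves each ball, so $e\ge1$. An arc of a clause $c$ contributes at most $z_c$ to $f(t)$, and contributes only if $c\in\Phi_t$. Writing $z(\Phi_t)=\sum_{c\in\Phi_t}z_c$, we get
$$t\le f(t)\le 2z(\Phi_t)\le 2k,\qquad\text{so}\qquad \int_{1/8}^{1/4}\frac{e(t)}{f(t)}\,dt=\ln\frac{f(1/4)}{f(1/8)}\le\ln(16k).$$
Hence some $t\in[1/8,1/4)$ has $e(t)\le16\ln(16k)\,z(\Phi_t)$. Find one by minimizing $e(t)/z(\Phi_t)$ over the polynomially many distinct balls in this range. Set $B_t$ true and remove $\Phi_t$, which is nonempty. No remaining clause contains an assigned variable.

When the formula becomes satisfiable, satisfy it. The removed sets are disjoint, so at most $16\ln(16k)\sum_c z_c$ clauses are falsified in total. ∎

We now pass to the Digraph Pair Cut problem of [1]. Given a digraph $G$, a vertex set $S$ and a set $P$ of vertex pairs, a *pair cut* is a vertex set $C$ such that no pair has both members reachable from $S$ in $G-C$. Its minimum size is
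$$\mu(G,S,P)=\min\{\lambda(S,B): B\text{ meets every pair of }P\}. \tag{2}$$
In (2) it suffices to consider sets $B$ of vertices that occur in pairs.

**Lemma 5.** Given an assignment falsifying exactly $h$ clauses of $\Phi$, one can construct in polynomial time a triple $(G,S,P)$ with $|S|=2h$ and $\mu(G,S,P)=\operatorname{opt}(\Phi)+h$.

*Proof.* Negate variables so that the given assignment is all-false. There are then $h$ *positive* clauses $(x\vee y)$. The others are *implications* $(\bar x\vee y)$ and *negative* clauses $(\bar x\vee\bar y)$.

Split each positive or negative clause into two one-literal *halves*, and put this pair of halves in $P$. The vertices of $G$ are the halves and the implications. Draw an arc $c\to c'$ when some variable occurs positively in $c$ and negatively in $c'$. Let $S$ be the set of positive halves.

Suppose an assignment falsifies $j$ clauses. Let $C$ contain:

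- every false implication;
- one half of every false negative clause;
- both halves of every positive clause, except for one true half if there is one.

Then $|C|=h+j$. By induction along paths from $S$ in $G-C$, every variable occurring in a reachable vertex is true. A negative clause with both halves reachable would therefore be false, and so would have a half in $C$, which is impossible. Every positive clause has a half in $C$. Thus $C$ is a pair cut.

Conversely, let $C$ be a pair cut. Set a variable true exactly when it occurs positively in a reachable vertex. Every positive clause has a half in $C$, and has both halves in $C$ if it is false. A false implication has a reachable in-neighbour but is not reachable, so it lies in $C$. Both halves of a false negative clause have reachable in-neighbours, so one of them lies in $C$. Hence at most $|C|-h$ clauses are false. ∎

## 5. Proof of Theorem 1

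Apply Lemmas 4 and 5, outputting a fixed no-instance if Lemma 4 rejects. Put $K=k+h=O(k\log k)$. The question is now whether $\mu(G,S,P)\le K$.

For a sampled matrix $M$, faithful or not, write $a_v=M[S,v]\in\mathbb F_q^{2h}$. A subspace *covers* a pair $(u,v)$ if it contains $a_u$ or $a_v$. Let $\rho(P)$ be the least dimension of a subspace covering all pairs of $P$. By (2) and Lemma 1,
$$\rho(P)=\min\{\operatorname{rank}M[S,B]:B\text{ meets every pair of }P\}\le\mu(G,S,P), \tag{3}$$
with equality if $M$ is faithful. This holds for any set of pairs.

The next lemma is all that remains of the dimension argument of [3]; compare [7, 13].

**Lemma 6.** In polynomial time one can find $P^*\subseteq P$ with $|P^*|\le4h^2$ and $\rho(P^*)=\rho(P)$.

*Proof.* Choose $P^*$ so that its matrices $a_ua_v^{\mathsf T}$ form a basis for the span of $\{a_ua_v^{\mathsf T}:(u,v)\in P\}$. Any subspace is the kernel of some matrix $Q$, and it covers $(u,v)$ exactly when $Q\,a_ua_v^{\mathsf T}Q^{\mathsf T}=0$. This condition is linear in $a_ua_v^{\mathsf T}$, so a subspace covering $P^*$ covers $P$. ∎

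### The kernel

Use a faithful $M$. Then (3) and Lemma 6 give $\mu(G,S,P^*)=\mu(G,S,P)$. Let $T$ be the set of vertices occurring in $P^*$, so $|T|\le8h^2$. Since $\lambda(S,T)\le|S|=2h$, Theorem 2 gives a digraph $G'$ with $O(h^4)$ vertices. By (2), $\mu(G',S,P^*)=\mu(G,S,P)$.

To return to Almost 2-SAT, take two variables $v^-,v^+$ and one clause $(\neg v^-\vee v^+)$ for each vertex $v$ of $G'$. Add $K+1$ copies of the *hard* clauses
$$(s^-)\ \ \text{for } s\in S,\qquad(\neg u^+\vee v^-)\ \ \text{for } uv\in E(G'),\qquad(\neg u^+\vee\neg v^+)\ \ \text{for }(u,v)\in P^*.$$
Output this formula with budget $K$.

An assignment falsifying at most $K$ clauses satisfies all hard clauses. Let $C$ be the set of vertices whose own clause is false. Every $v$ reachable from $S$ in $G'-C$ has $v^+$ true, so $C$ is a pair cut of size at most $K$.

Conversely, given a pair cut $C$, set $v^+$ true exactly when $v$ is reachable, and set $v^-$ true exactly when $v$ is reachable or in $C$. This falsifies $|C|$ clauses.

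The formula has $O(h^4)$ variables and size polynomial in $k$. This proves Theorem 1(b).

*Remark.* Repeated clauses can be avoided. In the $i$-th copy of the hard clauses, replace each variable $v^+$ by a fresh variable $v_i$ and add $(\neg v^+\vee v_i)$. Also replace $(s^-)$ by $(s^-\vee g_i)$ and $(s^-\vee\neg g_i)$, with $g_i$ fresh. Each of these $K+1$ disjoint groups implies the hard clauses. Each is satisfied by $v_i=v^+$ when the hard clauses hold. The number of variables becomes $O(K^5)$, still within the $O(k^6)$ of [1].

### The compression

We will output the vectors of $P^*$ themselves, so we need a small field. The following search tree, a rank version of the branching in [1], allows this.

Each node is a set $B$ with $\lambda(S,B)=|B|$, and the root is $\emptyset$. At a node with $|B|\le K$, look for a pair $(u,v)\in P$ with
$$\lambda(S,B\cup\{u\})=\lambda(S,B\cup\{v\})=|B|+1,$$
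and make these two sets the children of $B$. There are two possible outcomes.

- **At some such node no pair qualifies.** For any faithful $M$, the column space of $M[S,B]$ then covers $P$. A faithful matrix exists, so $\mu(G,S,P)\le K$ by (3).
- **The tree is complete.** It then has $2^{K+1}$ leaves $B$, each with $\lambda(S,B)=K+1$. Any set meeting every pair contains a leaf, as one sees by descending from the root. So $\mu(G,S,P)>K$ by (2).

Let $m=|V(G)|$. If $2^K\le m$, the tree solves the instance in polynomial time, and we output a fixed instance with the same answer.

Otherwise, sample $M$ with $q=2^{4K+1}$. If the inverse does not exist, output a fixed yes-instance. If it does, output the field, the number $K$, and the vector pairs $(a_u,a_v)$ for $(u,v)\in P^*$. The target question is:

> Does some subspace of dimension at most $K$ contain a vector from each pair?

The output consists of $O(h^2)$ vectors with $2h$ entries of $O(K)$ bits each, so its size is $O(K^4)$.

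By (3) and Lemma 6, a yes-instance always gives a yes-instance. For a no-instance, consider the complete tree, which does not depend on $W$ and need not be computed. By Lemma 1, $M$ exists and every leaf $B$ has $\operatorname{rank}M[S,B]=K+1$, except with probability at most
$$2^{K+1}m^2/q\le2^{-K}\le 2^{-k}.$$
When this holds, $\rho(P^*)=\rho(P)>K$, so the output is a no-instance. This proves Theorem 1(a). ∎

## 6. Multiway cuts

A *multiway cut* of disjoint vertex sets $X_1,\dots,X_s$ in an undirected graph is a vertex set meeting every path between two different sets $X_i$.

**Theorem 3.** Fix $s$. Given an undirected graph $G$ and a vertex set $X$, one can find a set of at most $|X|+|X|^{s+1}$ vertices that contains a minimum multiway cut for all disjoint $X_1,\dots,X_s\subseteq X$. The algorithm takes polynomial time and fails with probability $O(2^{-n})$.

*Proof.* View $G$ as a symmetric digraph and sample $M$. For $v\notin X$, let
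$$\mathcal R_v=\{M[X,u_1]\otimes\cdots\otimes M[X,u_s] : u_1,\dots,u_s\text{ are neighbours of }v\},$$
where repetitions are allowed. Apply Lemma 3 with $r=|X|$ and $D=|X|^s$.

Suppose $v\notin X$ lies in every minimum multiway cut of $X_1,\dots,X_s$. Let $C$ be one such cut, so $|C|\le|X|$. Put $A_i=\bigcup_{j\ne i}X_j$. Every path between different parts has an end in $A_i$ and meets $C$. Hence every $(A_i,C)$-cut is a multiway cut, and Lemma 2 gives a vector $x_i$ for each $i$.

The functional $x_1\otimes\cdots\otimes x_s$ detects $v$. If it detected some $v'\notin C$, the component of $v'$ in $G-C$ would meet every $A_i$. It would then meet two different parts, which is impossible. So the functional detects only vertices of $C$, and $v$ is marked.

Bypassing a vertex keeps the graph undirected and preserves exactly the multiway cuts that avoid that vertex. As in Theorem 2, bypass one unmarked vertex outside $X$ and repeat until none is left. ∎
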